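\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\GGm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Yo}{Y^{\circ}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\relint}{relint}
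\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pr}{pr}

\title{Log canonical models of very affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in characteristic $0$, the log canonical model of a smooth very affine variety of log general type is obtained from any tropical compactification in two steps: the log canonical modification, followed by a log crepant toric contraction that undoes subdivisions of convex cones. For sch\"on varieties, in any characteristic, we compute these cones from the initial degenerations and prove that the log canonical model is toroidal. If the initial degenerations are also irreducible, then the variety is h\"ubsch. Irreducibility alone gives a coarsest polyhedral structure on the tropicalization. We apply these results to the Chow quotient of the spinor variety $\bS_n$ for all $n$.

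\smallskip
\noindent\textbf{Keywords}: Log canonical models, initial degenerations, tropical compactifications, spinor varieties.

\smallskip
\noindent\textbf{Mathematics Subject Classification}: 14T20 (primary), 14E30, 14M15 (secondary).
\end{abstract}

\maketitle

\section{Introduction}

A \emph{very affine variety} is a closed subvariety $\Yo$ of an algebraic torus $T$. Suppose that $\Yo$ is smooth and has finite stabilizer in $T$; in characteristic $0$, the second condition says that $\Yo$ is of log general type. There are then two ways to compactify $\Yo$. Tropical geometry provides the closure $Y_\Sigma$ of $\Yo$ in the toric variety $X(\Sigma)$ of any fan whose support contains $\Trop\Yo$ \cite{Tevelev}. Birational geometry provides the \emph{log canonical model} $Y$, the unique compactification such that $(Y,B)$ is log canonical and $K_Y+B$ is ample, where $B=Y\setminus\Yo$. The first is explicit and the second is canonical. Luxton and Qu ask whether the second can be obtained from the first \cite[Question~1.2]{LuxtonQu}.

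The known method, due to Hacking, Keel, and Tevelev \cite{HKT}, applies when $\Yo$ is \emph{sch\"on}, i.e., when its initial degenerations are smooth. One looks for a fan $\Sigma$ on $\Trop\Yo$ such that no irreducible stratum of $Y_\Sigma$ is preserved by a nontrivial subtorus. If there is one, then $Y=Y_\Sigma$ and $\Yo$ is called \emph{h\"ubsch}. Such fans were found for moduli of del Pezzo surfaces \cite{HKT}, for moduli of $6$, $7$, and $8$ lines in $\PP^2$ \cite{LuxtonQu,CoreyGr,CoreyLuber38}, and for the torus quotient of the spinor variety $\bS_5$ \cite{CoreySpinor}. In the last case the natural fan is too fine. Corey glues some of its cones in pairs, and checks from the list of cones that the unions are convex and form a fan. The method gives no general reason for such a fan to exist. It also does not apply to varieties that are not sch\"on, and these include all but finitely many of the open Grassmannians with $3\le d\le n-3$ \cite{CoreyLuberSing}.

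We show that the convexity seen for $\bS_5$ is a general phenomenon, with no hypothesis on the initial degenerations. Let $N$ be the cocharacter lattice of $T$. The orders of vanishing of the characters along a component $B_i$ of $B$ define a vector $\rho_i\in N$. For $y\in Y$, set
\begin{equation}\label{eq:Cy}
C_y=\sum_{B_i\ni y}\RR_{\ge0}\,\rho_i .
\end{equation}
Write $U_C$ for the affine toric variety of a pointed cone $C$, and $\Sigma|_C$ for the fan formed by the cones $\sigma\cap C$, $\sigma\in\Sigma$, and their faces.

\begin{theorem}\label{thm:general}
Let $\Yo\subset T$ be a smooth subvariety with finite stabilizer, in characteristic $0$, and let $Y$ be its log canonical model. Let $\Sigma$ be any fan whose support contains $\Trop\Yo$, and let $\widetilde Y_\Sigma$ be the log canonical modification of $Y_\Sigma$.
\begin{enumerate}
\item Each $C_y$ is pointed, and $\Trop\Yo=\bigcup_y C_y$. Near $y$, the inclusion $\Yo\subset T$ extends to a morphism $Y\to U_{C_y}$ that sends $y$ to the closed orbit.
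\item There is a log crepant morphism $\varphi:\widetilde Y_\Sigma\to Y$. Near $y$, it is the normalized strict transform of $Y$ under the toric morphism $X(\Sigma|_{C_y})\to U_{C_y}$. The fiber $\varphi^{-1}(y)$ maps finitely onto the entire corresponding fiber of this toric morphism.
\item The morphism $\varphi$ is an isomorphism over a neighborhood of $y$ if and only if $C_y$ is contained in a cone of $\Sigma$.
\end{enumerate}
\end{theorem}

Thus, after the local problem of making the boundary log canonical is solved, the rest of the minimal model program is toric. Choosing a fan that has $C_y$ as a cone, we see that the question of Luxton and Qu always has a positive answer locally on $Y$, up to log canonical modification.

For a compactification with normal crossings boundary, the formula in (1) is the geometric tropicalization theorem \cite[Corollary~2.4]{HKT}. The difficulty here is that $Y$ need not be $\QQ$-factorial and the $B_i$ need not meet properly. We handle this with a minimax theorem for log canonical places, Theorem~\ref{thm:minimax}. As in the topological proofs of Sion's minimax theorem, its only input is a connectedness statement, here that of Koll\'ar and Shokurov. Xu and Zhuang \cite{XuZhuang} prove a related convexity property of log canonical thresholds. That the log canonical divisor of $\widetilde Y_\Sigma$ is nef is also in line with Svaldi's hyperbolicity criterion \cite{Svaldi}, which we do not use.

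In general, Theorem~\ref{thm:general} does not list the cones $C_y$. For sch\"on varieties we determine them. Given a connected component $Z$ of $\init_w\Yo$, consider the set of all $w'$ such that $Z$ is a component of $\init_{w'}\Yo$. Let $C(w,Z)$ be the connected component of this set that contains $w$.

\begin{theorem}\label{thm:schon}
Let $\Yo\subset T$ be a sch\"on variety with finite stabilizer, in any characteristic. Then $\Yo$ has a log canonical model $Y$, with the following properties.
\begin{enumerate}
\item Each $C_y$ is pointed, and near $y$ the multiplication map $T\times Y\to U_{C_y}$ is defined and smooth. The pair $(Y,B)$ is toroidal.
\item The relative interiors of the cones $C_y$ are exactly the sets $C(w,Z)$.
\item The variety $\Yo$ is h\"ubsch if and only if the $C_y$ form a fan. This holds whenever the initial degenerations of $\Yo$ are irreducible.
\end{enumerate}
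\end{theorem}

So the search for a fan always succeeds when the initial degenerations are smooth and irreducible. Example~\ref{ex:notHubsch} is a sch\"on surface of log general type that is not h\"ubsch.

A h\"ubsch variety has a coarsest fan on its tropicalization \cite[Theorem~1.10]{HKT}. A general tropical variety has none \cite[Example~5.2]{SturmfelsTevelev}, and the question of a canonical or coarsest structure is raised in \cite[\S2]{Tevelev} and \cite[\S7]{BBRS}. We show that every counterexample has a reducible initial degeneration.

\begin{theorem}\label{thm:coarsest}
Let $\Yo$ be a very affine variety over an algebraically closed field with a possibly trivial real valuation. If its nonempty initial degenerations are irreducible, then $\Trop\Yo$ has a polyhedral structure that is refined by every other one. Neither smoothness nor reducedness of the initial degenerations is required.
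\end{theorem}

We conclude by returning to spinor varieties. Let $\bS_n^\circ\subset\bS_n$ be the locus where no Wick coordinate vanishes, and let $H$ be the maximal torus of the orthogonal group. Part (1) below extends the log crepant contraction of \cite[Theorem~1.3]{CoreySpinor} from $n=5$ to all $n$. The other parts show that the generality of Theorem~\ref{thm:general} is needed.

\begin{theorem}\label{thm:spinor}
In characteristic $0$, let $Y_n$ be the log canonical model of $\bS_n^\circ/H$, where $n\ge4$.
\begin{enumerate}
\item The log canonical modification of the Chow quotient $\bS_n/\!\!/H$ has a log crepant morphism to $Y_n$. Locally, it is induced by the subdivision that the secondary fan cuts on a convex cone in $\Trop(\bS_n^\circ/H)$.
\item Every local complete intersection singularity defined over $\QQ$ occurs, up to smooth morphisms, on an initial degeneration of $\bS_n^\circ$ for all large $n$.
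\item For large $n$, the normalization of $\bS_n/\!\!/H$ with its boundary is not log canonical, and $Y_n$ with its boundary is not toroidal.
\end{enumerate}
\end{theorem}

\subsection*{Conventions}
The field $\kk$ is algebraically closed. It has characteristic $0$ except in \S\ref{sec:tropical}, \S\ref{sec:schon}, and \S\ref{sec:coarsest}. Varieties are irreducible and points are closed. The character lattice of $T$ is $M$. For a pointed rational cone $\sigma\subset N_\RR$, we write $O_\sigma$ for the closed orbit of $U_\sigma$ and $o_\sigma$ for its distinguished point.

\section{Tropical and log canonical compactifications}

\subsection{Tropical compactifications}\label{sec:tropical}
We recall the facts that we need from \cite{Tevelev,MaclaganSturmfels}. A real valuation $v$ of $\kk(\Yo)$, trivial on $\kk$, defines $[v]\in N_\RR$ by $\langle m,[v]\rangle=v(\chi^m)$. The set of all $[v]$ is $\Trop\Yo$. Since $\Yo$ is closed in $T$, we have $[v]=0$ if and only if $v$ has a center on $\Yo$. The closure $Y_\Sigma$ meets $O_\sigma$ if and only if $\Trop\Yo$ meets $\relint\sigma$, and it is proper if and only if $\Trop\Yo\subset|\Sigma|$.

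Suppose that $\Yo$ is sch\"on and $|\Sigma|=\Trop\Yo$. Then the multiplication map $T\times Y_\Sigma\to X(\Sigma)$ is smooth and surjective \cite[Theorem~1.5]{LuxtonQu}. The log canonical bundle of $Y_\Sigma$ is the determinant of its normal bundle \cite[Theorem~1.4]{Tevelev}. By \cite[Lemma~3.6]{HelmKatz},
\begin{equation}\label{eq:initial}
\init_w\Yo=\{t\in T \,:\, t\,o_\sigma\in Y_\Sigma\}\qquad\text{for } w\in\relint\sigma .
\end{equation}
When $\sigma$ is a ray, \eqref{eq:initial} holds scheme-theoretically for every $\Yo$, as one sees by taking $w$ to be a coordinate vector.

\subsection{Log canonical models}\label{sec:lc}
Our reference is \cite{KollarMori}. Let $Y$ be normal and let $B$ be a reduced divisor with $K_Y+B$ $\QQ$-Cartier. Denote by $A_{Y,B}(v)$ the log discrepancy of a divisorial valuation $v$. The pair is \emph{log canonical} (lc) if $A_{Y,B}\ge0$. In that case, an \emph{lc place} is a $v$ with $A_{Y,B}(v)=0$, and its center is an \emph{lc center}. An intersection of lc centers is a union of lc centers \cite[Theorem~9.1]{Fujino}.

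The \emph{log canonical modification} of $Y_\Sigma$ is a normal variety $\widetilde Y_\Sigma$, proper over $Y_\Sigma$ and isomorphic to it over $\Yo$, whose reduced boundary is lc and whose log canonical divisor is relatively ample. It is unique, locally on $Y_\Sigma$ \cite[Theorem~3.52]{KollarMori}. In particular, it is an isomorphism wherever $Y_\Sigma$ is already normal and lc. We construct it in \S\ref{sec:model}.

Let $\Yo$ be smooth with finite stabilizer, so that it is of log general type \cite{Iitaka}. Since $\Yo$ is affine, it has a smooth projective compactification $W$ whose boundary $D$ has simple normal crossings and is the support of an effective ample divisor. Hence $D$ is $\QQ$-linearly equivalent to a klt boundary, and \cite{BCHM} applies. It gives a birational contraction $W\dashrightarrow Y$ such that, with $B$ the pushforward of $D$,
\begin{equation}\label{eq:BCHM}
K_Y+B\ \text{ is ample}\qquad\text{and}\qquad A_{Y,B}\ge A_{W,D}.
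\end{equation}
This is the log canonical model. We verify that $Y\setminus B=\Yo$ in Lemma~\ref{lem:interior}.

We use the connectedness theorem in the following form \cite[Theorem~5.48]{KollarMori}.

\begin{theorem}[Koll\'ar, Shokurov]\label{thm:KS}
Let $\pi:W\to Y$ be a proper birational morphism, with $W$ smooth and $Y$ normal. Let $\Delta$ be a $\QQ$-divisor with simple normal crossings such that $\pi_*\Delta\ge0$ and $-(K_W+\Delta)$ is $\pi$-nef. Then the union of the components of $\Delta$ with coefficient at least $1$ is connected near each fiber of $\pi$.
\end{theorem}

\section{Convexity of log canonical places}\label{sec:convex}

Throughout this section, $(Y,B)$ is any lc pair with $B$ reduced, and $y\in B$. Let $\cP_y$ be the set of lc places whose center contains $y$. It contains $\ord_{B_i}$ for each component $B_i$ through $y$. We freely shrink $Y$ around $y$.

\subsection{A minimax theorem}

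\begin{theorem}\label{thm:minimax}
Let $f_1,\dots,f_r$ be nonzero rational functions with no poles off $B$ near $y$. Suppose that $\min_j v(f_j)<0$ for every $v\in\cP_y$. Then there are integers $n_j\ge0$ such that
\[
v(f_1^{n_1}\cdots f_r^{n_r})<0\qquad\text{for every } v\in\cP_y .
\]
\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Consider the fractional ideals $\fa_0=(f_1)$ and $\fa_1=(f_2,\dots,f_r)$. It suffices to find a rational $\lambda\in[0,1]$ such that
\begin{equation}\label{eq:twoTerm}
(1-\lambda)\,v(\fa_0)+\lambda\,v(\fa_1)<0\qquad\text{for every } v\in\cP_y .
\end{equation}
Indeed, if $\lambda=b/(a+b)$ with integers $a,b\ge0$, then the $r-1$ functions $f_1^af_j^b$, $j\ge2$, satisfy the hypothesis.

Let $\pi:W\to Y$ be a log resolution of $(Y,B)$ and of $\fa_0$, $\fa_1$, and $\fa_0+\fa_1$. Write
\[
K_W+B_W=\pi^*(K_Y+B),\qquad \fa_i\cO_W=\cO_W(-D_i),\qquad D_\lambda=(1-\lambda)D_0+\lambda D_1 .
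\]
Let $\cE$ be the set of components of $B_W$ that have coefficient $1$ and meet $\pi^{-1}(y)$. Let $\cE_\lambda\subset\cE$ consist of those whose coefficient in $D_\lambda$ is nonnegative. The center on $W$ of any $v\in\cP_y$ is a component of an intersection of members of $\cE$, and it lies in no other component of $D_0$ or $D_1$. So \eqref{eq:twoTerm} holds if $\cE_\lambda$ is empty. We make two observations.

First, for rational $\lambda$, the union of the members of $\cE_\lambda$ is connected. To see this, apply Theorem~\ref{thm:KS} to $\Delta=B_W+\delta D_\lambda$ for a small rational $\delta>0$. The divisor $-D_\lambda$ is $\pi$-nef, and $\pi_*\Delta\ge0$ because the $f_j$ have no poles off $B$. The components of $\Delta$ with coefficient at least $1$ that meet $\pi^{-1}(y)$ are exactly the members of $\cE_\lambda$.

Second, each member of $\cE_0$ is disjoint from each member of $\cE_1$. By hypothesis, the coefficient of $D_0$ exceeds that of $D_1$ along a member of $\cE_0$, and the reverse holds along a member of $\cE_1$. But $(\fa_0+\fa_1)\cO_W$ is invertible, so near each point either $D_0\le D_1$ or $D_1\le D_0$.

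We may assume that $\cE_0$ and $\cE_1$ are nonempty. The $\lambda$ for which $\cE_\lambda$ meets $\cE_0$ form an interval $[0,\alpha]$, and those for which it meets $\cE_1$ form an interval $[\beta,1]$, with $\alpha$ and $\beta$ rational. Since $\cE_\lambda\subset\cE_0\cup\cE_1$, the two observations show that these intervals are disjoint. Then $\cE_\lambda$ is empty for $\alpha<\lambda<\beta$.
\end{proof}

\subsection{Maps to tori}
For the rest of this section, fix a morphism $Y\setminus B\to T$ such that
\begin{equation}\label{eq:nonzero}
[v]\ne0\qquad\text{for every } v\in\cP_y .
\end{equation}
Set $\rho_i=[\ord_{B_i}]$ and define $C=C_y$ by \eqref{eq:Cy}.

\begin{corollary}\label{cor:pointed}
There is an $m_0\in M$ with $v(\chi^{m_0})>0$ for every $v\in\cP_y$. The cone $C$ is pointed. Near $y$, the morphism $Y\setminus B\to T$ extends to a morphism $Y\to U_C$ that sends $y$ to $O_C$.
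\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:minimax} to a basis of characters and their inverses, and invert the resulting character. This gives $m_0$. In particular $\langle m_0,\rho_i\rangle>0$ for all $B_i\ni y$, so $C$ is pointed. If $m\in C^\vee\cap M$, then $\chi^m$ is regular at $y$ because $Y$ is normal. If also $m\notin C^\perp$, then $\chi^m$ vanishes on some $B_i\ni y$.
\end{proof}

\begin{corollary}\label{cor:weak}
Let $f_1,\dots,f_r$ be nonzero rational functions with no poles off $B$ near $y$. Suppose that $\min_jv(f_j)\le0$ for every $v\in\cP_y$. Then there are real numbers $\lambda_j\ge0$ with sum $1$ such that $\sum_j\lambda_jv(f_j)\le0$ for every $v\in\cP_y$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:minimax} to the functions $f_j^n\chi^{-m_0}$. We get a point $\lambda^{(n)}$ of the simplex with $\sum_j\lambda_j^{(n)}v(f_j)<v(\chi^{m_0})/n$ for every $v\in\cP_y$. Take a limit point as $n\to\infty$.
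\end{proof}

The next proposition says that, over $y$, the closure of the graph is as large as possible.

\begin{proposition}\label{prop:fibers}
Let $\sigma$ be a rational cone with $\relint\sigma\subset\relint C$, and let $\Gamma\subset Y\times U_\sigma$ be the closure of the graph of $Y\setminus B\to T$. Then $\Gamma$ contains $(y,p)$ for every $p\in O_\sigma$ that has the same image in $O_C$ as $y$.
\end{proposition}

\begin{proof}
We may assume that $Y$ is affine and that every $B_i$ passes through $y$. Choose an lc center $Z$ with $y\in Z\subset\bigcap_iB_i$, and a splitting $M=(C^\perp\cap M)\oplus M'$. The characters in $C^\perp$ are units on $Y$, so $\Gamma$ is a closed subvariety of $\Spec\cO(Y)[\sigma^\vee\cap M']$. Its ideal consists of the sums $\sum f_m\chi^m$ that vanish in $\kk(Y)$. It suffices to prove that, in any such sum, $f_m|_Z=0$ for all $m\in\sigma^\perp$.

Suppose that the set $I=\{m\in\sigma^\perp: f_m|_Z\ne0\}$ is nonempty. After dividing by a character in $\sigma^\perp\cap M'$, we may assume that $0$ is a vertex of the convex hull of $I$. Choose $y'\in Z$ with $f_0(y')\ne0$. We have $C_{y'}=C$. If $Y$ was shrunk so that all lc centers pass through $y$, then \eqref{eq:nonzero} also holds at $y'$. The relation becomes
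\[
1=\sum_{m\ne0}g_m\chi^m,\qquad g_m=-f_m/f_0\in\cO_{Y,y'},
\]
where we omit the zero terms. Every valuation is nonpositive on some term of the right side. By Corollary~\ref{cor:weak}, there is a convex combination $\overline m=\sum_{m\ne0}\lambda_mm$ such that
\begin{equation}\label{eq:combination}
\sum_m\lambda_m\,v(g_m)+\langle\overline m,[v]\rangle\le0\qquad\text{for every } v\in\cP_{y'} .
\end{equation}
All $v(g_m)$ are nonnegative, so $\langle\overline m,\rho_i\rangle\le0$ for every $i$.

Let $w\in\relint\sigma$. It is a combination of the $\rho_i$ with all coefficients positive, and $\langle m,w\rangle\ge0$ for each $m$ in the sum. Hence $\overline m\in C^\perp\cap M'_\RR=0$, and $\lambda$ is supported on $\sigma^\perp$. Now take $v$ in \eqref{eq:combination} to be an lc place with center $Z$. We find that $g_m|_Z\ne0$ whenever $\lambda_m>0$. So $0$ is a convex combination of elements of $I\setminus\{0\}$, a contradiction.
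\end{proof}

\section{The log canonical model of a very affine variety}\label{sec:model}

In this section, we prove Theorem~\ref{thm:general}. Let $\Yo\subset T$ be smooth of dimension $d$, with finite stabilizer.

\begin{lemma}\label{lem:interior}
The pair $(Y,B)$ in \eqref{eq:BCHM} satisfies \eqref{eq:nonzero} at every point of $B$, and $Y\setminus B=\Yo$.
\end{lemma}

\begin{proof}
Every prime divisor of $Y$ that is not in $B$ is the birational transform of a divisor of $\Yo$. So the characters are units on $Y\setminus B$, and they define a birational morphism $\psi:Y\setminus B\to\Yo$ that contracts no divisor. By \eqref{eq:BCHM}, an lc place of $(Y,B)$ is an lc place of $(W,D)$. It therefore has no center on $\Yo$, which gives \eqref{eq:nonzero}.

By Corollary~\ref{cor:pointed}, near each point of $B$ some character is regular and vanishes on $B$. Hence a valuation with a center on $\Yo$ cannot have its center on $Y$ inside $B$. By the valuative criterion, $\psi$ is proper. The exceptional locus of a proper birational morphism to a smooth variety has pure codimension $1$, so $\psi$ is an isomorphism.
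\end{proof}

\begin{proposition}\label{prop:crepant}
Let $Y'$ be any normal compactification of $\Yo$ whose reduced boundary $B'$ is lc, and let $\Sigma$ be any fan. Let $\Gamma$ be the normalization of the closure of $\Yo$ in $Y'\times X(\Sigma)$, with reduced boundary $B_\Gamma$ and projection $\varphi:\Gamma\to Y'$. Then
\[
K_\Gamma+B_\Gamma=\varphi^*(K_{Y'}+B').
\]
In particular, $(\Gamma,B_\Gamma)$ is lc.
\end{proposition}

\begin{proof}
The boundary of $\Gamma$ has pure codimension $1$ because $\Yo$ is affine. Let $E$ be one of its components and set $v=\ord_E$. We must show that $A_{Y',B'}(v)=0$.

As $\Gamma$ is finite over $Y'\times X(\Sigma)$, the field $\kk(E)$ has a transcendence basis consisting of the restrictions of some functions $x_1,\dots,x_e$, regular at the generic point of $\varphi(E)$, and of some characters $u_1,\dots,u_{d-e-1}$ with $v(u_i)=0$. Since $v$ has no center on $\Yo$, there is a character $u_0$ with $v(u_0)\ne0$. The form
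\[
\omega=\frac{du_0}{u_0}\wedge\cdots\wedge\frac{du_{d-e-1}}{u_{d-e-1}}\wedge dx_1\wedge\cdots\wedge dx_e
\]
has nonzero residue along $E$, so $\ord_E\omega=-1$. Near the generic point of $\varphi(E)$, it has at most simple poles along $B'$ and no other poles. So the $\QQ$-Cartier divisor $\Theta=\operatorname{div}_{Y'}(\omega)+B'$ is effective there, and
\[
0\le A_{Y',B'}(v)=1+\ord_E\omega-v(\Theta)\le0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(1) For $y\in\Yo$ we have $C_y=0$. For $y\in B$, pointedness and the morphism to $U_{C_y}$ come from Lemma~\ref{lem:interior} and Corollary~\ref{cor:pointed}. If the center of a valuation $v$ contains $y$, then $v(\chi^m)\ge0$ for $m\in C_y^\vee\cap M$, so $[v]\in C_y$. Thus $\Trop\Yo\subset\bigcup_yC_y$.

Conversely, let $y\in B$ and let $w\in\relint C_y$ be rational. Proposition~\ref{prop:fibers}, applied to $\sigma=\RR_{\ge0}w$, shows that the closure of $\Yo$ in $U_\sigma$ meets $O_\sigma$. Hence $w\in\Trop\Yo$. As $\Trop\Yo$ is closed, it contains $C_y$.

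(2) Let $\Gamma$ be as in Proposition~\ref{prop:crepant}, with $Y'=Y$. It is proper, lc, and log crepant over $Y$. Since $\Gamma$ is finite over $Y\times Y_\Sigma$ and $K_Y+B$ is ample, the divisor $K_\Gamma+B_\Gamma$ is ample over $Y_\Sigma$. So $\Gamma=\widetilde Y_\Sigma$.

By (1), the fan $\Sigma|_{C_y}$ subdivides $C_y$. Its toric variety is the normalization of the closure of $T$ in $U_{C_y}\times X(\Sigma)$. Therefore, near $y$, the variety $\Gamma$ is the normalization of the closure of $\Yo$ in $Y\times_{U_{C_y}}X(\Sigma|_{C_y})$, which is the normalized strict transform. In particular, $\varphi^{-1}(y)$ is finite over the toric fiber. The preimage of $O_{C_y}$ is the union of the orbits $O_\sigma$ with $\relint\sigma\subset\relint C_y$, so surjectivity follows from Proposition~\ref{prop:fibers}.

(3) The morphism $\varphi$ is an isomorphism near $y$ if and only if $Y\dashrightarrow U_\sigma$ is regular at $y$ for some $\sigma\in\Sigma$. By normality, this means that $\rho_i\in\sigma$ for all $B_i\ni y$.
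\end{proof}

\section{Sch\"on varieties}\label{sec:schon}

In this section, the characteristic is arbitrary, and we do not use \S\S\ref{sec:convex}--\ref{sec:model}. Let $\Yo$ be sch\"on of dimension $d$, with finite stabilizer. Fix a unimodular fan $\Sigma$ with support $\Trop\Yo$, so that $Y_\Sigma$ is smooth.

\subsection{Fibers of the Gauss map}
For $a\in Y_\Sigma$, the scheme
\[
W_a=\{t\in T \,:\, ta\in Y_\Sigma\}
\]
is isomorphic to a fiber of the multiplication map, so it is smooth of dimension $d$. Let $G_a$ be its connected component through $1$.

The torus action gives a surjection from $N\otimes\cO$ onto the normal bundle of $Y_\Sigma$, whose kernel at $a$ is the tangent space $T_1G_a$. This defines the logarithmic Gauss map $\gamma:Y_\Sigma\to\Gr(d,N\otimes\kk)$, and $\gamma^*\cO(1)$ is the log canonical bundle. Let $\varphi:Y_\Sigma\to Y$ be the map with connected fibers in the Stein factorization of $\gamma$. The proof of the next lemma adapts that of Zak's theorem on tangencies \cite{Zak}; compare \cite[Theorem~3.1]{HKT}.

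\begin{lemma}\label{lem:Zak}
Let $F$ be a fiber of $\varphi$. Then $G=G_a$ does not depend on $a\in F$, and $F$ is a connected component of the closed set $F_G=\{a\in Y_\Sigma: Ga\subset Y_\Sigma\}$.
\end{lemma}

\begin{proof}
Let $V$ be the value of $\gamma$ on $F$. Choose a homomorphism $\pi:T\to\GGm^d$ whose differential is injective on $V$. Set
\[
\cW=\{(t,a)\in T\times F: ta\in Y_\Sigma\},\qquad \cW'=\cW\cap(\ker\pi\times F).
\]
The projection $\cW'\to F$ is unramified along the section $\{1\}\times F$, so this section is open in $\cW'$. The projection $\pr:\cW\to T$ is proper. Hence $\pr(\cW)$ is closed, and $1$ is an isolated point of $\pr(\cW)\cap\ker\pi$. So $\pr(\cW)$ has dimension at most $d$ at $1$.

Each $G_a$, $a\in F$, is therefore one of the finitely many irreducible components of $\pr(\cW)$. For a $d$-dimensional subvariety $G$ through $1$, the condition $G_a=G$ is equivalent to the closed condition $Ga\subset Y_\Sigma$. Since $F$ is connected, $G_a$ is constant on $F$. Finally, $\gamma$ is constant on $F_G$, which gives the last statement.
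\end{proof}

Fix $y\in Y$, and let $F=\varphi^{-1}(y)$ with its reduced structure. Let $S\subset T$ be the largest subtorus that preserves $G$. Denote its character lattice by $M_S$ and its real cocharacter space by $L$. Choose a splitting $T=S\times T'$. Then $G=S\times G'$, where $G'$ is smooth of dimension $e=d-\dim S$.

By Lemma~\ref{lem:Zak}, $S$ preserves $F$. If $F_G$ meets $O_\sigma$ at $a$, then the subtorus that fixes $a$ preserves $G$, so $\sigma\subset L$. Let $P$ be the $S$-toric variety of the cones of $\Sigma$ contained in $L$. Then $F$ lies in the open subset $P\times T'$ of $X(\Sigma)$. As $F$ is proper and connected,
\begin{equation}\label{eq:F}
F=F_0\times\{z\},
\end{equation}
where $z\in T'$ and $F_0\subset P$ is proper, connected, and $S$-invariant.

If $F$ meets $\Yo$, then $G$ is a translate of $\Yo$. So $S$ is trivial and $F$ is a point. Thus $\varphi$ is birational, and $Y$ is a normal compactification of $\Yo$.

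\subsection{Toroidal charts}
Let $\tau_1,\dots,\tau_r$ be the cones corresponding to the $S$-fixed points of $F_0$, and let $C\subset L$ be the cone that they generate. Choose $x_1,\dots,x_e\in\cO(T')$ that restrict to a regular system of parameters on $zG'$ at $z$. Our use of formal functions below follows \cite[\S4]{LuxtonQu}, where the coarser fan is given in advance.

\begin{proposition}\label{prop:chart}
The cone $C$ is pointed. The characters of $S$ and the $x_j$ define, near $y$, an \'etale morphism
\[
h:Y\to\Spec\kk[C^\vee\cap M_S]\times\bA^e
\]
that sends $y$ to the origin. Moreover, $\relint C$ is the union of the sets $\relint\sigma$ over the cones $\sigma\in\Sigma$ such that $O_\sigma$ meets $F$.
\end{proposition}

\begin{proof}
Near a point of $F$, the fiber of $Y_\Sigma\to P$ through that point is $zG'$. So the map $Y_\Sigma\to P\times\bA^e$ defined by the projection and the $x_j$ is unramified along $F$. Both sides are smooth of dimension $d$, so it is \'etale along $F$. By \eqref{eq:F}, it maps $F$ isomorphically onto $F_0\times\{0\}$, and hence identifies their formal neighborhoods. By the theorem on formal functions, $\widehat\cO_{Y,y}$ is the ring of formal functions along $F_0\times\{0\}$.

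We compute this ring. Since $F_0$ is proper and invariant, the affine charts of $P$ given by the $\tau_i$ cover it. On an affine toric chart that meets $F_0$, the ideal of $F_0\times\{0\}$ is a proper monomial ideal. A formal function on such a chart is therefore determined by an expansion $\sum c_{m,\alpha}\chi^mx^\alpha$. This expansion does not change on restriction to a smaller toric chart that meets $F_0$. As $F_0$ is connected, a global formal function has a single expansion, and its exponents $m$ lie in $\bigcap_i\tau_i^\vee=C^\vee$.

Conversely, let $0\ne m\in C^\vee\cap M_S$. Then $\chi^m$ is regular near $F_0$ and vanishes at the fixed points, so it vanishes on $F_0$. Thus every series with exponents in $C^\vee$ defines a formal function, and
\[
\widehat\cO_{Y,y}=\kk[[C^\vee\cap M_S]][[x_1,\dots,x_e]].
\]
The left side has dimension $d=\dim S+e$. So $C^\vee$ is full-dimensional, that is, $C$ is pointed. The functions $x_j$ and $\chi^m$, $m\in C^\vee\cap M_S$, are regular near $F$, so they descend to $Y$ near $y$. They define $h$, which induces an isomorphism of completed local rings.

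If $O_\sigma$ meets $F$, then $\sigma$ is a face of some $\tau_i$, and every $\chi^m$ with $0\ne m\in C^\vee\cap M_S$ vanishes on $O_\sigma$. So $\relint\sigma\subset\relint C$. Conversely, let $w\in N\cap\relint C$. The one-parameter subgroup of $w$ lifts along $h$ to a formal arc centered at $y$. The characters of $T'$ are units at $y$, so this arc has tropicalization $w$. Its limit in $Y_\Sigma$ lies in $F\cap O_\sigma$, where $w\in\relint\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schon}]
(1) We have $U_C=\Spec\kk[C^\vee\cap M_S]\times T'$. By Proposition~\ref{prop:chart}, the map $Y\to U_C$ is regular and unramified near $y$, and its projection to the first factor is smooth. So the multiplication map is smooth. The boundary $B$ is the preimage under $h$ of the toric boundary of the first factor. Hence $(Y,B)$ is toroidal, and therefore lc, and $C=C_y$. The pullback of $\cO(1)$ to $Y$ is ample, and it agrees with $K_Y+B$ in codimension $1$. So $Y$ is the log canonical model.

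(2) Let $w\in\relint\sigma$, let $Z$ be a component of $\init_w\Yo$, and let $t\in Z$. Set $y=\varphi(t\,o_\sigma)$; every point of $Y$ arises in this way. By \eqref{eq:initial}, we have $G=t^{-1}Z$. Moreover, for $w'\in\relint\tau$, the variety $Z$ is a component of $\init_{w'}\Yo$ if and only if $t\,o_\tau\in F_G$.

All such cones $\tau$ lie in $L$. If $\tau$ and $\tau'$ are two of them and $\tau$ is a face of $\tau'$, then $t\,o_{\tau'}$ is in the closure of the $S$-orbit of $t\,o_\tau$. So both or neither of these points lie in $F$. By \eqref{eq:F}, $t\,o_\tau$ lies in $F$ exactly when $O_\tau$ meets $F$. Proposition~\ref{prop:chart} now shows that $\relint C_y$ is open and closed in the set of all such $w'$. It is connected and contains $w$, so it equals $C(w,Z)$.

(3) If $Y=Y_{\Sigma'}$ for a fan $\Sigma'$ with support $\Trop\Yo$, then $C_y=\sigma$ for $y\in O_\sigma$, so the $C_y$ form a fan. Conversely, suppose that they form a fan $\Sigma'$. Its support is $\Trop\Yo$, so $Y_{\Sigma'}$ is normal. The maps $Y\to U_{C_y}$ glue to a proper, birational, unramified morphism $Y\to Y_{\Sigma'}$, which is therefore an isomorphism.

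The charts $h$ show that every face of $C_y$ is of the form $C_{y'}$. If the initial degenerations are irreducible, then the sets $C(w,Z)$ partition $\Trop\Yo$. By (2), distinct cones $C_y$ then have disjoint relative interiors, so they form a fan.
\end{proof}

\begin{example}\label{ex:notHubsch}
On $Y=\PP^1\times\PP^1$, choose general curves $H_1,\dots,H_4$ of bidegree $(1,1)$, curves $D_1,D_2$ of bidegree $(2,1)$, and curves $D_3,D_4$ of bidegree $(1,2)$. We use the same letters for their equations. Let $\Yo$ be the complement of these eight curves. The $H_i$ embed $Y$ in $\PP^3$, and $D_1D_2D_3D_4/H_1^6$ is a unit on $\Yo$. So $\Yo$ is very affine. Embed it in the torus with character lattice $\cO(\Yo)^*/\kk^*$. Its log canonical model is $Y$.

Each boundary branch at a point $y$ has a local equation among the units
\[
H_i/H_j,\qquad (D_1/D_2)^{\pm1},\qquad (D_3/D_4)^{\pm1},\qquad D_aD_b/H_j^3\quad(a\le2<b).
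\]
So $T\times Y\to U_{C_y}$ is smooth near $y$. Choose a fan $\Sigma$ on $\Trop\Yo$ that subdivides every $C_y$. The monomial map $[H_1:\cdots:H_4]$ is regular on $X(\Sigma)$, so $Y_\Sigma$ maps to $Y$. Near $y$, it is thus the base change of $X(\Sigma|_{C_y})\to U_{C_y}$, and its multiplication map is smooth. Hence $\Yo$ is sch\"on.

Let $\rho_i=[\ord_{D_i}]$. A principal divisor has bidegree $(0,0)$, so $\rho_1+\rho_2=\rho_3+\rho_4$. Therefore, the cones $C_y$ for $y\in D_1\cap D_2$ and for $y\in D_3\cap D_4$ meet in their relative interiors. They are distinct, as the unit $D_1/D_2$ shows. By Theorem~\ref{thm:schon}, $\Yo$ is not h\"ubsch.
\end{example}

\section{Coarsest polyhedral structures}\label{sec:coarsest}

In this section, we prove Theorem~\ref{thm:coarsest}. Set $\Delta=\Trop\Yo$, and let $\Delta_w$ be the star of $\Delta$ at $w$. We use three facts from \cite[Chapter~3]{MaclaganSturmfels}. First, $\Delta_w=\Trop(\init_w\Yo)$. Second, tropicalization commutes with homomorphisms of tori. Third, the tropicalization of a $d$-dimensional variety is the support of a pure $d$-dimensional polyhedral complex with rational slopes.

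Let $L_w$ be the largest linear subspace whose translations preserve $\Delta_w$. For $w'\in\Delta$ near $w$, the space $L_{w'}$ contains $L_w$ and $w'-w$. So $L_{w'}=L_w$ if and only if $w'-w\in L_w$. Call a connected component of a set $\{w\in\Delta:L_w=L\}$ a \emph{flat}. A flat is an open subset of an affine space parallel to $L$. It is also a union of open cells of every polyhedral structure on $\Delta$; in particular, $L$ is rational. The top-dimensional flats are closely related to the classes of maximal cells in \cite[Definition~3.13]{Hampe}.

\begin{lemma}\label{lem:halfplane}
Let $C$ be a flat, and let $p\in\Delta$, $0\ne u\in N$, and $v\in N_\RR$. Suppose that $p+su+tv\in C$ for all small $|s|$ and all small $t>0$. Then $u\in L_p$.
\end{lemma}

\begin{proof}
By rescaling, $\Delta_p$ contains the line $v+\RR u$, and its star at each point of this line is invariant under $\RR u$. Let $Z$ be the reduction of $\init_p\Yo$, which is irreducible, and let $d=\dim Z$. Write $q$ for the quotient of $T$ by the one-parameter subgroup $u$, and for the induced map on $N_\RR$.

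Suppose that $u\notin L_p$. Then $Z$ is not invariant under this subgroup, so $\dim q(Z)=d$, and $q(\Delta_p)$ is pure of dimension $d$. Hence $q(v)\in q(\sigma)$ for some cone $\sigma\subset\Delta_p$ with $\dim q(\sigma)=d$. This cone meets the line $v+\RR u$. The star of $\Delta_p$ at a point of the intersection is invariant under $\RR u$ and has a $d$-dimensional image under $q$. So it has dimension $d+1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarsest}]
It suffices to show that the closures of the flats form a polyhedral complex. Let $C$ be a flat with direction $L$.

We first show that $C$ is convex. Suppose that $C$ contains the sides $[a,c]$ and $[c,b]$ of a triangle, and that $b-a$ is parallel to a vector $u\in N$. Sweep the triangle, starting at $c$, by segments parallel to $[a,b]$. If one of them is not contained in $C$, let $I$ be the first one. By Lemma~\ref{lem:halfplane}, $u\in L_p$ for every interior point $p$ of $I$. So $L_p$ is locally constant along $I$. The endpoints of $I$ lie in $C$, hence $I\subset C$, a contradiction. Thus $[a,b]\subset C$.

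Now let $a,b\in C$ with $b-a\in\alpha L_\QQ$ for some real $\alpha\ne0$. They are joined by a polygonal path in $C$ with vertices in $a+\alpha L_\QQ$. By induction on the number of vertices, $[a,b]\subset C$. Finally, let $a,b\in C$ be arbitrary and let $x$ lie strictly between them. A line through $x$ with rational direction close to $b-a$ meets $C$ on both sides of $x$, so $x\in C$.

Thus $\overline C$ is a convex polyhedron with rational slopes, and its relative interior is $C$. Let $D$ be a face of $\overline C$, with direction $L_D$, and let $p\in\relint D$. Lemma~\ref{lem:halfplane}, with $v$ pointing from $p$ into $C$, gives $L_D\subset L_p$. Conversely, translation by a small $u\in L_p$ does not change the stars at points near $p$, so it moves the points of $C$ near $p$ within $C$. Hence $p\pm u\in\overline C$, and $u\in L_D$.

So $L_p=L_D$ on $\relint D$, and $L_p$ is strictly smaller on the proper faces of $D$. Therefore $\relint D$ is a flat. The closures of the flats are closed under taking faces and have disjoint relative interiors, as required.
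\end{proof}

\section{Log canonical models of $\bS_n/\!\!/H$}

In this section, we follow the notation of \cite{CoreySpinor}. The Wick coordinates $q_\lambda$ of $\bS_n$ are indexed by the subsets $\lambda\subset[n]$ of one parity. The two parities give isomorphic varieties, so we may use either. The chart $\{q_\beta\ne0\}$ is the affine space of skew-symmetric matrices $x=(x_{ij})$, and on it
\begin{equation}\label{eq:Pf}
q_\lambda/q_\beta=\pm\Pf\big(x[\lambda\Delta\beta]\big),
\end{equation}
where $x[\mu]$ is the principal submatrix indexed by $\mu$. Up to normalization, $\bS_n/\!\!/H$ is the closure of $\bS_n^\circ/H$ in the toric variety of the secondary fan \cite[\S7.2]{CoreySpinor}.

Let $\mathsf M$ be an even $\Delta$-matroid that is not uniform. Let $U\subset\bS_n$ be the affine open set where $q_\beta\ne0$ for all bases $\beta$. The stratum $\bS_{\mathsf M}\subset U$ is defined by the ideal $J$ generated by the other Wick coordinates. Set
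\[
w_\lambda=\tfrac12\min\{|\lambda\Delta\beta| \,:\, \beta\text{ is a basis of }\mathsf M\}.
\]
This is the analog of the corank vector, which Corey and Luber use to find singular initial degenerations of Grassmannians \cite{CoreyLuberSing}.

\begin{lemma}\label{lem:lci}
If $\bS_{\mathsf M}$ is a local complete intersection at $z$, then $\init_w\bS_n^\circ$ has an open subset that is smooth over $\bS_{\mathsf M}$ and whose image contains $z$.
\end{lemma}

\begin{proof}
Normalize so that one basis coordinate equals $1$. Given $\lambda$, let $\beta$ be a nearest basis. For distinct $i,j\in\lambda\Delta\beta$, the set $\beta\Delta\{i,j\}$ is not a basis, so $x_{ij}\in J$. By \eqref{eq:Pf}, $q_\lambda$ lies in $J^{w_\lambda}$ and vanishes to order exactly $w_\lambda$ at $z$. In particular, its class in $J^{w_\lambda}/\mathfrak m_zJ^{w_\lambda}$ is nonzero.

Choose a Wick coordinate $s$ of weight $1$. The closure of $\bS_n^\circ$ in the toric variety of the ray $\RR_{\ge0}w$ has coordinate ring
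\[
\cO(U)\big[(q_\lambda/s^{w_\lambda})^{\pm1}\big]=\cO(U)[J/s]\big[(q_\lambda/s^{w_\lambda})^{-1}\big].
\]
So this closure is the open subset of the blowup of $J$ where each $q_\lambda$ generates the pullback of $J^{w_\lambda}$. Its boundary $\{s=0\}$ is open in the exceptional divisor. Near $z$, the exceptional divisor is a projective bundle over $\bS_{\mathsf M}$. By the first paragraph, the open subset meets the fiber over $z$. Now apply \eqref{eq:initial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spinor}]
(1) A one-parameter subgroup of the ambient torus that preserves $\bS_n^\circ$ scales the $x_{ij}$ with weights $c_{ij}$ for which all the Pfaffians in \eqref{eq:Pf} are homogeneous. The $4\times4$ Pfaffians give $c_{ij}+c_{k\ell}=c_{ik}+c_{j\ell}$, so $c_{ij}=a_i+a_j$ for some $a\in\QQ^n$. The subgroup therefore lies in the image of $H$. Thus $\Yo=\bS_n^\circ/H$ has finite stabilizer, and Theorem~\ref{thm:general} applies.

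(2) Let $\mathsf M$ be an ordinary matroid, viewed as an even $\Delta$-matroid. In the chart of a basis $\beta$, the ideal $J$ contains $x_{ij}$ whenever $i$ and $j$ are both in $\beta$ or both outside $\beta$. Modulo these variables, the nonzero Pfaffians are, up to sign, the minors of the remaining block. So $\bS_{\mathsf M}$ is isomorphic, as a scheme, to the stratum of $\mathsf M$ in the Grassmannian. By the scheme-theoretic form of Mn\"ev's theorem \cite{Lafforgue,LeeVakil}, every singularity of finite type over $\ZZ$ occurs on such a stratum, up to smooth morphisms. Adding loops increases $n$ without changing the stratum. Now apply Lemma~\ref{lem:lci}.

(3) Each initial degeneration of $\bS_n^\circ$ is the product of a torus and an initial degeneration of $\Yo$. Fix a normal hypersurface singularity defined over $\QQ$. By (2) and \eqref{eq:initial}, for large $n$ there is a ray $\rho$ with the following property: the boundary $E$ of the closure $Y_\rho$ of $\Yo$ in $U_\rho$ has this singularity at a point $p$, up to smooth morphisms. As $E$ is a Cartier divisor, $Y_\rho$ is normal and Gorenstein near $p$.

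First take the singularity $x^4+y^4+z^4=0$, which is not lc. By adjunction, $(Y_\rho,E)$ is not lc at $p$. The normalization of $Y_\rho$ maps to the normalized Chow quotient. If the latter were lc, this would contradict Proposition~\ref{prop:crepant}.

Next take the singularity $xy=z^2$. By inversion of adjunction \cite[Theorem~5.50]{KollarMori}, $(Y_\rho,E)$ is lc near $p$. Choose a complete fan $\Sigma$ that has $\rho$ as a ray. Then $\widetilde Y_\Sigma$ agrees with $Y_\rho$ near $p$. Suppose that $Y_n$ is toroidal. In a toroidal chart, each character is a monomial times a unit. By Theorem~\ref{thm:general}(2), $\widetilde Y_\Sigma$ is then a toroidal modification of $Y_n$, so it is toroidal. But the boundary of a toroidal pair is smooth wherever it is normal, whereas $E$ is normal and singular at $p$.
\end{proof}

\end{document}
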